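\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\CS}{\mathcal S}
\newcommand{\CL}{\mathcal L}
\newcommand{\bP}{\mathbf P}
\newcommand{\zz}{\mathfrak z}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{atheo}{Theorem A}

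\title{Line bundles on a Baily--Borel compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Baily and Borel \cite{BB} used modular forms to complete an arithmetic quotient of a bounded symmetric domain to a normal projective variety. We consider the quotients attached to a rational quadratic space $V$ of signature $(n,2)$, with $n\ge3$. Thus $D$ is the domain of type IV attached to $V$, $\Gamma\subset\OO(V)$ is a congruence subgroup preserving $D$, and $X_\Gamma^*$ is the completion of $X_\Gamma=\Gamma\backslash D$. Its boundary consists of finitely many point cusps and open modular curves. The varieties $X_\Gamma$ and $X^*_\Gamma$ therefore have the same Weil divisor class group, and this group becomes large as $\Gamma$ shrinks. But $X_\Gamma^*$ is very singular along the boundary, and the only evident $\Q$-Cartier classes are the multiples of the Hodge class $\lambda$, that is, the divisors of modular forms.

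Are there any others? Bruinier and Freitag \cite{BFr} and Looijenga \cite{Lo} worked out the local conditions for a special divisor to be $\Q$-Cartier, in order to decide when it is defined by a modular form. The problem of determining the classes that extend to $X^*_\Gamma$ is Question (II) of Li and Ye \cite{LY}, who proved that for $n\ge10$ only the multiples of $\lambda$ do. Here we solve the problem for all $n\ge3$ and all $\Gamma$. The answer changes at $n=6$.

\begin{atheo}
Suppose that $V$ contains an isotropic plane, as it always does when $n\ge5$.

{\rm(i)} Let $n\ge6$. If the closure of a divisor $Z$ on $X_\Gamma$ is $\Q$-Cartier at the point cusps, then a positive multiple of $Z$ is the divisor of a meromorphic modular form. In particular, for every $\Gamma$,
$$\Pic(X_\Gamma^*)\otimes\Q=\Q\,\lambda.$$
{\rm(ii)} Let $n\ge8$. The same conclusion holds for $Z$ if its closure is $\Q$-Cartier at one point of each boundary curve.

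{\rm(iii)} Both bounds are sharp, for every such $V$. If $n\le5$, the rank of $\Pic(X^*_\Gamma)$ is unbounded as $\Gamma$ varies. If $n\le7$, the assertion of {\rm(ii)} fails for all sufficiently small $\Gamma$.
\end{atheo}

Parts (i) and (iii) come from an exact formula. Write $V$ as the sum of two hyperbolic planes and a positive definite space $V_0$. Decompose the space of elliptic cusp forms of weight $1+\frac n2$ and arbitrary level into irreducible representations $\pi$, and let $\theta(\pi)$ be the theta lift of $\pi$ to $\OO(V)(\A_f)$. Then
$$\operatorname{rank}\Pic(X^*_\Gamma)=1+\sum_\pi\dim\theta(\pi)^\Gamma,$$
where the sum is over those $\pi$ whose Fourier coefficients vanish at every number represented by $V_0$. A positive definite rational form in four or more variables represents every positive rational number, and this accounts for the bound $n\ge6$. The general statement, which includes the spaces without isotropic planes, is given by Theorems~\ref{main} and~\ref{occur}.

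The proof compares three theta lifts of one cusp form, to the spaces of signature $(n,2)$, $(n-1,1)$ and $(n-2,0)$ in the Witt tower of $V$. We show that these detect, respectively, the class of a special divisor modulo $\lambda$, its local class at a point cusp, and its local class along a boundary curve. When all levels are taken together, Howe duality shows that each local obstruction is either zero or injective on $\theta(\pi)$. It remains to decide when the lifts vanish, and this is done in a mixed model of the Weil representation.

Before \cite{LY}, the local conditions were known to suffice for special lattices, by \cite{BFr}, by M\"uller's work on the basis problem \cite{Mu}, and by the theorem of Huang, Li, M\"uller and Ye \cite{HLMY}, which covers the moduli spaces of K3 surfaces. The geometric form of the local conditions used below is that of \cite{BFr} and \cite{Lo}. We include proofs, since we need them at every boundary point and every level. We use the theorem of Bergeron, Li, Millson and Moeglin \cite{BLMM} only to pass from special divisors to arbitrary ones.

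Section 1 fixes notation, and section 2 states the main results. Section 3 derives parts (i) and (ii) of Theorem A and some consequences. In section 4 we compute the three obstructions and prove Theorem~\ref{main}, and in section 5 we prove Theorem~\ref{occur}. The examples of section 6 give part (iii). Section 7 compares our method with the earlier ones.

\section{Divisors and boundary coordinates}

\subsection{Divisor classes}
We write $Q(x)=\frac12(x,x)$, $e(t)=e^{2\pi it}$ and $H=\OO(V)$, and we let $H(\Q)^+$ be the stabilizer of $D$. Put
$$P(\Gamma)=(\Pic(X_\Gamma)\otimes\C)/\C\lambda,\qquad P=\varinjlim_\Gamma P(\Gamma).$$
The group $H(\Q)^+$ acts on $P$, and $P(\Gamma)=P^\Gamma$. Since $n\ge3$, we have $H^1(X_\Gamma,\Q)=0$, so the Chern class is injective on $\Pic(X_\Gamma)\otimes\C$.

We call a class \emph{trivial at a boundary point} $\xi$ if its image in $\Cl(\mathcal O_{X^*_\Gamma,\xi})\otimes\C$ is zero. For a divisor with rational coefficients, this means that its closure is $\Q$-Cartier at $\xi$. The classes trivial at all boundary points form the subspace $(\Pic(X^*_\Gamma)\otimes\C)/\C\lambda$. Triviality can be tested analytically. Since $X^*_\Gamma$ is normal and the boundary has codimension at least $2$, a local equation need only be given away from the boundary. Pullbacks and norms show that triviality is unchanged when $\Gamma$ is replaced by a smaller group. In proofs we take $\Gamma$ neat and as small as is convenient.

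\subsection{Special divisors}
For $x\in V$ with $Q(x)>0$, let $D_x\subset D$ be the divisor orthogonal to $x$. Let $\CC$ be the space of families $c=(c(m))_{m\in\Q_{>0}}$ of Schwartz functions on $V(\A_f)$, almost all zero. The group $H(\A_f)$ acts on $\CC$ by $(hc)(m)(x)=c(m)(h^{-1}x)$. Set
$$c_x=c(Q(x))(x),\qquad Z(c)=\sum_{x\in V,\ Q(x)>0}c_x\,D_x.$$
We put $c_x=0$ if $Q(x)\le0$. The divisor $Z(c)$ descends to $X_\Gamma$ for small $\Gamma$.

\begin{lem}\label{span}
Every element of $P$ is the class of some $Z(c)$.
\end{lem}

\begin{proof}
By \cite[Theorem 1.5]{BLMM}, the images of the $D_x$ span $\Pic(X_\Gamma)\otimes\Q$. Let $K\subset\Spin(V)(\A_f)$ be a compact open subgroup such that the image $\Gamma'$ of $K\cap\Spin(V)(\Q)$ lies in $\Gamma$. An orbit $\Gamma x$ is a finite union of $\Gamma'$-orbits. The set $Kx$ is compact and open in the adelic quadric through $x$, so its characteristic function extends to a Schwartz function. It therefore suffices to show that $V\cap Kx=\Gamma'x$.

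Suppose that $kx\in V$ with $k\in K$. The space $x^\perp$ is indefinite of dimension at least $4$, so its rational spinor norm is surjective. Witt's theorem then gives $kx=\delta x$ with $\delta\in\Spin(V)(\Q)$. By strong approximation for $\Spin(x^\perp)$, we can write $\delta^{-1}k=\sigma k'$, with $\sigma$ rational, $k'\in K$, and both fixing $x$. Then $\delta\sigma$ is a rational element of $K$ taking $x$ to $kx$.
\end{proof}

\subsection{The boundary}\label{coords}
Fix Witt decompositions, with $e_j,e_j'$ isotropic and $(e_j,e_j')=1$,
$$V=V_2=\Q e_2+V_1+\Q e_2',\qquad V_1=\Q e_1+V_0+\Q e_1'.$$
The space $V_j$ has signature $(n-2+j,j)$. If $V_1$ is anisotropic, which requires $n\le4$, there are no boundary curves, and all statements about $V_0$ are to be omitted. Since $H(\Q)^+$ is transitive on isotropic lines and on isotropic planes, it is enough to study the point cusp given by $\Q e_2$ and the boundary curve given by $U=\Q e_1+\Q e_2$. For a given $c$, we rescale $e_1$ and $e_2$ so that every $c(m)$ is invariant under translation by $\widehat\Z e_1+\widehat\Z e_2$.

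A point of $D$ is represented by a vector
$$w=\zz+e_2'-Q(\zz)e_2,\qquad \zz\in V_1(\C),\quad y=\im\zz\in C,$$
where $C$ is a component of the negative cone of $V_1(\R)$. The stabilizer of $e_2$ in $\Gamma$ acts by rational affine maps in $\zz$, whose linear parts form an arithmetic group $\Gamma_1\subset\OO(V_1)$. The point cusp has a basis of neighborhoods whose parts in $X_\Gamma$ are quotients of tubes $V_1(\R)+iC'$ by this stabilizer. Here $C'\subset C$ is open, connected and $\Gamma_1$-invariant, and $-Q(y)$ is large on $C'$. The components of $Z(c)$ meeting such a tube have $x\perp e_2$. For $x\in V_1$, put
$$b_x=\sum_{t\in\Q/\Z}c_{x+te_2}.$$
The walls $x^\perp$ with $b_x\ne0$ are locally finite in $C$. A \emph{Weyl function} for $c$ is a function $W$ on $C$ such that, for each $y_0\in C$, the difference
$$W(y)-\tfrac12\sum_{x\in V_1,\ x\perp y_0}b_x\,|(x,y)|$$
is a linear form near $y_0$. Choose $y_*\in C$ on no wall, and let $\epsilon_x$ be the sign of $(x,y_*)$. Then
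\begin{equation}\label{Wc}
W_c(y)=\sum_{x\in V_1}b_x\max\big(0,-\epsilon_x\,(x,y)\big)
\end{equation}
is a Weyl function, and the others differ from it by linear forms.

For the boundary curve we write $\zz=-\tau_2e_1+w_0+\tau_1e_1'$, with $w_0\in V_0(\C)$ and $\im\tau_1>0$, as in \cite[section 1]{Ku}. The unipotent radical $N_U(\Q)$ of the stabilizer of $U$ fixes $\tau_1$ and acts by
\begin{equation}\label{heis}
w_0\mapsto w_0+\beta_1\tau_1+\beta_2,\qquad \tau_2\mapsto\tau_2+(\beta_1,w_0)+Q(\beta_1)\tau_1+\beta_3,
\end{equation}
with $\beta_1,\beta_2\in V_0$ and $\beta_3\in\Q$. Near a point of the boundary curve, $X_\Gamma$ is the quotient by $\Gamma\cap N_U$ of a region where $\tau_1$ lies in a small disc and $\im\tau_2-Q(\im w_0)/\im\tau_1$ is large. The components of $Z(c)$ meeting this region have $x\perp U$. We define a bilinear form on $V_0$ by the finite sum
$$B_c(u,u')=\sum_{x\in U^\perp/(\Z e_1+\Z e_2)}c_x\,(x,u)(x,u').$$

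\section{Theta lifts and the Picard group}

\subsection{Three theta kernels}
Let $\kappa=1+\frac n2$. Let $G'_\A$ be the metaplectic cover of $\SL_2(\A)$, let $G'_f$ be its finite part, and let $N$ be the upper unipotent subgroup. We use the standard character $\psi$ of $\A/\Q$. Let $\CS$ be the space of holomorphic cusp forms $f=\sum_{m>0}a_f(m)e(m\tau)$ of weight $\kappa$ for congruence subgroups, with the theta multiplier if $n$ is odd. It is an admissible unitary representation of $G'_f$, and
$$\CS=\bigoplus_{\pi\in\Pi}\pi,$$
with irreducible and pairwise inequivalent summands, \cite{Ram}, \cite{Wa}.

The group $G'_f$ acts on $S_j=S(V_j(\A_f))$ by the Weil representation $\omega$. There are surjective $G'_f$-maps $r_j:S_2\to S_j$, where $r_2$ is the identity and
$$r_1\ph(x)=\int_{\A_f}\ph(x+te_2)\,dt,\qquad r_0\ph(x)=\int_{\A_f^2}\ph(x+se_1+te_2)\,ds\,dt.$$
Given a negative $j$-plane $z\subset V_j(\R)$, write $x=x_++x_-$ with $x_+\perp z$ and $x_-\in z$. Let $[x_+^2]\in\Sym^2(z^\perp)$ be the trace-free part of $x_+\otimes x_+$. For $\ph\in S_j$ and $v=\im\tau$, set
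$$\theta_j(\tau,z;\ph)=v^{j/2}\sum_{x\in V_j}\ph(x)\,[x_+^2]\,e\big(Q(x_+)\tau+Q(x_-)\bar\tau\big).$$
The entries of $[x_+^2]$ are harmonic of degree $2$. Hence all three kernels have weight $\kappa$, and they decrease rapidly at the cusps in $\tau$.

Let $\Pi_j\subset\Pi$ be the set of $\pi$ that are not orthogonal to all the $\theta_j(\cdot,z;\ph)$. If $V_1$ is anisotropic, put $\Pi_0=\emptyset$. For $\pi\in\Pi_2$, let $\theta(\pi)=\otimes_p\theta(\pi_p)$ be the irreducible representation of $H(\A_f)$ given by the local theta correspondences.

\subsection{The main results}

\begin{theo}\label{main}
Let $n\ge3$.

{\rm(i)} There is an $H(\Q)^+$-equivariant isomorphism $P\simeq\bigoplus_{\pi\in\Pi_2}\theta(\pi)$.

{\rm(ii)} The classes trivial at all point cusps form the sum of the $\theta(\pi)$ with $\pi\in\Pi_2\smallsetminus\Pi_1$. They are trivial at every boundary point, so that
$$(\Pic(X^*_\Gamma)\otimes\C)/\C\lambda\ \simeq\bigoplus_{\pi\in\Pi_2\smallsetminus\Pi_1}\theta(\pi)^\Gamma.$$
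{\rm(iii)} A class trivial at one point of a boundary curve is trivial at all points of that curve. The classes trivial along all boundary curves form the sum of the $\theta(\pi)$ with $\pi\in\Pi_2\smallsetminus\Pi_0$.
\end{theo}

\begin{theo}\label{occur}
{\rm(i)} Suppose that $j\in\{1,2\}$ and that $V_j$ is isotropic. Then $\pi\in\Pi_j$ if and only if $a_f(m)\ne0$ for some $f\in\pi$ and some $m>0$ represented by $V_{j-1}$.

{\rm(ii)} If $n\ge8$, then $\Pi_0=\Pi$.
\end{theo}

\section{Divisors of modular forms}

Suppose that $V$ contains an isotropic plane. Then $V_1$ represents every rational number, so $\Pi_2=\Pi$, and the two theorems give the rank formula of the introduction. If $n\ge6$, then $V_0$ represents every positive rational number, so $\Pi_1=\Pi$. Part (i) of Theorem A now follows from Theorem~\ref{main}(ii). Part (ii) follows from Theorems~\ref{main}(iii) and~\ref{occur}(ii).

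For special divisors, Proposition~\ref{obstr} below makes these statements explicit.

\begin{cor}
Let $c$ be integer valued. If $n\ge6$, a positive multiple of $Z(c)$ is the divisor of a modular form if and only if, at each point cusp, $c$ has a $\Gamma_1$-invariant Weyl function. If $n\ge8$, this holds if and only if, at each boundary curve, $B_c$ is a multiple of $(\ ,\ )$.
\end{cor}

\begin{cor}
Let $n\ge6$.

{\rm(i)} A hypersurface in $X^*_\Gamma$ that misses the point cusps is the zero set of a modular form.

{\rm(ii)} Every nonconstant morphism from $X_\Gamma^*$ to a projective variety is finite.

{\rm(iii)} The canonical class of $X^*_\Gamma$ is $\Q$-Cartier if and only if a positive multiple of the ramification divisor of $D\to X_\Gamma$, which may be empty, is the divisor of a modular form.
\end{cor}

\begin{proof}
Part (i) is a case of Theorem A(i). In (ii), the pullback of an ample class is a positive multiple of the ample class $\lambda$. For (iii), the canonical class is $n\lambda$ minus half the reduced branch divisor.
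\end{proof}

\section{A computation of the obstructions}

Write the orthogonal projection of $\theta_j$ to $\CS$ as
$$\theta_j^{\rm hol}(\tau,z;\ph)=\sum_{m>0}T_j(m,\ph)(z)\,e(m\tau),$$
and, for $c\in\CC$, define the tensor field $T_j(c)=\sum_mT_j(m,r_jc(m))$.

\begin{prop}\label{obstr}
{\rm(a)} The class of $Z(c)$ in $P$ is zero if and only if $T_2(c)=0$.

{\rm(b)} The following are equivalent: $Z(c)$ is trivial at the point cusp $\Q e_2$; $c$ has a $\Gamma_1$-invariant Weyl function; $T_1(c)=0$.

{\rm(c)} For any point $\xi$ of the boundary curve of $U$, the following are equivalent: $Z(c)$ is trivial at $\xi$; $B_c$ is a multiple of $(\ ,\ )$; $T_0(c)=0$.
\end{prop}

\subsection{The global class}
Part (a) is a restatement of results of Bruinier and Funke. Choose an even lattice $L$ such that every $c(m)$ is a function on $L^\vee/L$. We may assume that $c(m)$ is even and is supported on the cosets $\mu$ with $Q(\mu)\equiv m \bmod\Z$, since this changes neither $Z(c)$ nor $T_2(c)$. Then $c$ is the principal part of a harmonic Maass form $F$ of weight $2-\kappa$, whose regularized theta lift $\Phi(F)$ is a Green function for $Z(c)$, \cite{Br}.

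By \cite[Theorem 6.1]{BFu}, $dd^c\Phi(F)$ is the Petersson product of the Kudla--Millson theta form with the cusp form $\xi F$, plus a multiple of the K\"ahler form $\Omega$. The Kudla--Millson form takes values in $\Sym^2(z^\perp)\otimes\wedge^2z$. Its trace part is proportional to $\Omega$, and its trace-free part is a nonzero multiple of $\theta_2$. By \cite[Proposition 3.5]{BFu}, the Petersson product of a holomorphic cusp form with $\xi F$ is the pairing of its Fourier coefficients with $c$. Hence the primitive part of $dd^c\Phi(F)$ is a nonzero multiple of $T_2(c)$.

If $T_2(c)=0$, the closed form $dd^c\Phi(F)$ is a function times $\Omega$. The function is constant because $n\ge2$, so the Chern class of $Z(c)$ is a multiple of $\lambda$. For the converse, we may assume that $c$ is rational valued, since the map $\CC\to P$ is defined over $\Q$. A multiple of $Z(c)$ is then the divisor of a modular form $\Psi$ for the discriminant kernel of $L$. For $n\ge3$, \cite[Theorem 4.23]{Br} states that $\Phi(F)$ is a multiple of the logarithm of the Petersson norm of $\Psi$, up to an additive constant. Thus $dd^c\Phi(F)\in\C\,\Omega$ and $T_2(c)=0$.

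\subsection{A boundary curve}
The kernel $\theta_0$ is already holomorphic, and $T_0(c)$ is the trace-free part of $B_c$. It remains to compare the first two conditions in (c). Both are defined over $\Q$, so we take $c$ integer valued.

Choose representatives $x=x_0+s_1e_1+s_2e_2$ for $U^\perp/(\Z e_1+\Z e_2)$, so that $(x,w)=(x_0,w_0)+s_1\tau_1+s_2$. With $\vartheta_1$ the odd Jacobi theta function, form the finite product
$$\phi_c(\tau_1,w_0)=\prod_x\Big(e\big(s_1\,(x,w)\big)\,\vartheta_1\big((x,w),\tau_1\big)\Big)^{c_x}.$$
Up to elementary factors, this is the local Borcherds product of \cite{BFr}, written in the form of Kudla's leading Fourier--Jacobi coefficient \cite{Ku}. Its divisor near $\xi$ is $Z(c)$. For integers $a$ and $b$, we have $\vartheta_1(u+a\tau+b,\tau)=\pm e(-au-\frac12a^2\tau)\,\vartheta_1(u,\tau)$. So an element (\ref{heis}) of $\Gamma\cap N_U$ multiplies $\phi_c$ by a root of unity times
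$$e\big(-B_c(\beta_1,w_0)-\tfrac12B_c(\beta_1,\beta_1)\tau_1\big).$$
If $B_c=I\cdot(\ ,\ )$, then $I\in\Q$, and a power of $e(I\tau_2)\phi_c$ is invariant. It is a local equation for a multiple of $Z(c)$.

Conversely, a local equation for $kZ(c)$ is a quotient of bounded holomorphic functions. It therefore has the form $e(I\tau_2)\,\phi_c^k\,u$, where $u$ is a unit that extends to a unit at $\im\tau_2=\infty$. For fixed $\tau_1$, the boundary value $u_0$ is an entire function of $w_0$ without zeros. Under (\ref{heis}), $d\log u_0$ changes by the constant $2\pi i\big(kB_c(\beta_1,\cdot)-I(\beta_1,\cdot)\big)$. The Hessian of $\log u_0$ is thus periodic, hence constant, and the translations with $\beta_1=0$ show that it is zero. Therefore $kB_c=I\cdot(\ ,\ )$. This proves (c).

\subsection{A point cusp}
We next compare the first two conditions in (b), and may again take $c$ integer valued. The product
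$$\Psi_c(\zz)=\prod_{x\in e_2^\perp/\Z e_2}\Big(1-e\big(\epsilon_x\,(x,w)\big)\Big)^{c_x}$$
converges to a meromorphic function on $D$. Indeed, on a compact set, $\epsilon_x\,(x,y)=|(x,y)|$ for all but finitely many factors, and the number of factors with $|(x,y)|\le R$ grows polynomially in $R$. The divisor of $\Psi_c$ near the cusp is $Z(c)$. By Jensen's formula, the mean of $\log|\Psi_c|$ over the real part of $\zz$ is $2\pi W_c(y)$, with $W_c$ as in (\ref{Wc}).

Suppose that $W_c+(\rho,\cdot)$ is invariant. This is a rational linear system for $\rho$, so we may take $\rho\in V_1$. Put $\Psi=e(-(\rho,\zz))\Psi_c$. For $\gamma\in\Gamma$ fixing $e_2$, the function $\Psi_c\circ\gamma$ is the same product formed with another base point, and only finitely many signs $\epsilon_x$ change. Hence $\Psi\circ\gamma=\zeta\,e((\nu,\zz))\,\Psi$, with $\zeta$ a root of unity and $\nu\in V_1$. Comparing means gives $\nu=0$. As the stabilizer is finitely generated, a power of $\Psi$ is invariant, and $Z(c)$ is trivial at the cusp.

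Conversely, let $\Psi$ be a local equation for $kZ(c)$. The mean of $\log|\Psi|$ is $\Gamma_1$-invariant. The quotient $\Psi/\Psi_c^k$ is a periodic unit on a tube over $C'$, so the mean of $\log|\Psi/\Psi_c^k|$ is an affine function of $y$. Thus $W_c$ plus a suitable linear form is invariant.

\subsection{Weyl functions and the hyperbolic lift}
Let $d=n-1\ge2$, and regard $\{y\in C\mid (y,y)=-1\}$ as hyperbolic $d$-space, with metric $g$. For $z=\R y$ and $|x|^2=(x,x)>0$, we have
$$x_+=x+(x,y)y,\qquad |x_+|^2=|x|^2+(x,y)^2.$$
Since $\kappa>2$, the usual formula for the holomorphic projection applies, and gives
$$T_1(m,\ph)=\frac{(4\pi m)^{\kappa-1}}{\Gamma(\kappa-1)}\sum_{Q(x)=m}\ph(x)\,[x_+^2]\int_0^\infty e^{-2\pi v|x_+|^2}v^{\kappa-\frac32}\,dv.$$
So, up to a positive constant,
\begin{equation}\label{T1}
T_1(c)=\sum_{x\in V_1}b_x\,\frac{|x|^{d+1}}{|x_+|^{d+2}}\,[x_+^2].
\end{equation}

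We need a bound for $M(y)=\sum_x|b_x|\,|x_+|^{-d}$. If $V_1$ is anisotropic, the walls fall into finitely many orbits with cocompact stabilizers. Volume growth then shows that $O(R^{d-1})$ terms have $|x_+|\le R$, and $M$ is bounded. Otherwise, let $y$ lie in a Siegel set, say for the line $\Q e_1$, at height $t=|(e_1,y)|^{-1}\gg1$. If $x=\alpha e_1'+x_0+\beta e_1$ has $|x_+|\le R$, then $|\alpha|\ll R/t$, $|x_0|\ll R$ and $|\beta|\ll Rt$. The vector $x$ lies in a fixed lattice, and $Q(x)=Q(x_0)+\alpha\beta$ takes finitely many values. There are $O(Rt)$ such $x$ with $\alpha\beta=0$. By the divisor bound, there are $O(R^{d-1+\varepsilon})$ with $\alpha\beta\ne0$. Hence the series converges locally uniformly, and
\begin{equation}\label{growth}
M(y)\ll t.
\end{equation}

Put $\CL u=\Hess u-u\,g$. The kernel of $\CL$ consists of the restrictions of linear forms, and the gradient of $y\mapsto(x,y)$ is $x_+$. Define
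$$k(s)=a\int_{|s|}^\infty(r-|s|)(1+r^2)^{-\frac{d+2}2}\,dr,\qquad a^{-1}=\int_\R(1+r^2)^{-\frac{d+2}2}\,dr.$$
Then $k^{(i)}(s)=O(|s|^{-d-i})$ at infinity. The function $\ell(s)=\frac12|s|+k(s)$ is smooth and satisfies
$$\ell''=a(1+s^2)^{-\frac{d+2}2},\qquad s\ell'-\ell=-\tfrac1d(1+s^2)\,\ell''.$$
For $|x|=1$ it follows that
$$\CL\big(\ell((x,y))\big)=\ell''\,x_+\otimes x_++(s\ell'-\ell)\,g=a\,|x_+|^{-d-2}\,[x_+^2].$$
The series $\Phi(y)=\sum_xb_x\,|x|\,k\big((x,y)/|x|\big)$ is $\Gamma_1$-invariant, and it can be differentiated termwise once the finitely many terms singular near $y$ are removed. So, for any Weyl function $W$, the sum $u=W+\Phi$ is smooth, and (\ref{T1}) gives
$$\CL u=a\,T_1(c).$$
If $T_1(c)=0$, then $u$ is linear, and $-\Phi=W-u$ extends by homogeneity to an invariant Weyl function.

Conversely, suppose that $W$ is invariant, so that $u$ is invariant. Since $T_1(c)$ is trace-free, $\Delta u=d\cdot u$. If $V_1$ is anisotropic, the quotient by $\Gamma_1$ is compact, and this forces $u=0$. Otherwise, each end of the quotient is swept out by geodesic rays starting in a compact set, with $t\asymp e^s$ in terms of arc length $s$. Along such a ray, $u''-u=O(e^s)$ by (\ref{growth}), and so $u=O((1+s)e^s)$. Now consider the convergent Eisenstein series
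$$E(y)=\sum_x|(x,y)|^{-d},$$
summed over the nonzero isotropic vectors of a $\Gamma_1$-stable lattice. It is positive and satisfies $\Delta E=d\cdot E$, and $E\gg t^d$ in each end. Since $d\ge2$, the quotient $u/E$ tends to $0$ at infinity. It is annihilated by $\Delta+2\nabla\log E\cdot\nabla$, so it vanishes by the maximum principle. Thus $u=0$ and $T_1(c)=0$. This completes the proof of Proposition~\ref{obstr}.

\subsection{Proof of Theorem~\ref{main}}
Let $\bP$ be the space of functions $\alpha:H(\A_f)\to P$ that are right invariant under some compact open subgroup and satisfy $\alpha(\gamma h)=\gamma\alpha(h)$ for $\gamma\in H(\Q)^+$. This is the limit of the Picard groups of the adelic Shimura varieties, taken modulo $\lambda$ on each component. Chern classes of divisors lie in $W_2H^2(X_\Gamma)$, which is the image of $IH^2(X^*_\Gamma)$, and intersection cohomology is $L^2$-cohomology, \cite{Lo2}, \cite{SS}. Hence $\bP$ is a subquotient of an admissible unitary representation of $H(\A_f)$, and is semisimple. Let $\bP_0\subset\bP$ be the submodule of functions $h\mapsto Z(hc)$, $c\in\CC$.

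We first decompose $\bP_0$. Consider the coinvariants
$$\Theta=(S_2\otimes\overline{\CS})_{G'_f}=\bigoplus_{\pi\in\Pi}\Theta(\pi).$$
By the Petersson product, the linear dual of $\Theta$ is $\Hom_{G'_f}(S_2,\CS)$. There is a unique linear map $A:\CC\to\Theta$ such that
\begin{equation}\label{defA}
\langle\mu,A(c)\rangle=\sum_ma_{\mu(c(m))}(m),\qquad\mu\in\Hom_{G'_f}(S_2,\CS).
\end{equation}
Namely, $A(c)=\sum c(m)\otimes\bar f_m$, where $f_m$ represents the $m$-th Fourier coefficient on the forms fixed by a compact open subgroup fixing $c(m)$. The map $A$ is $H(\A_f)$-equivariant. It is surjective, since a $\mu$ for which (\ref{defA}) always vanishes is zero.

Let $\Theta_j\subset\Theta$ be the common kernel of the components of the maps $\ph\mapsto\theta_j^{\rm hol}(\cdot,z;r_jh\ph)$, for all $z$ and $h$. Then
\begin{align}
A(c)\in\Theta_j&\iff T_j(hc)=0\ \text{ for all }h\in H(\A_f),\label{ker1}\\
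\Theta(\pi)\subset\Theta_j&\iff\pi\notin\Pi_j,\label{ker2}
\end{align}
the second because $r_j$ is surjective. By Proposition~\ref{obstr}(a), $\bP_0\simeq\Theta/\Theta_2$. Howe duality \cite{GT} states that $\Theta(\pi_p)$ has at most one irreducible quotient, counted with multiplicity, and that this quotient determines $\pi_p$. The image of $\Theta(\pi)$ in the semisimple module $\bP_0$ is therefore zero or $\theta(\pi)$, and
$$\bP_0=\bigoplus_{\pi\in\Pi_2}\theta(\pi),$$
with inequivalent summands. In particular, every submodule is a sum of some of the $\theta(\pi)$. By (\ref{ker1}) and Proposition~\ref{obstr}(b), the $\alpha\in\bP_0$ all of whose values are trivial at all point cusps form a submodule with inverse image $\Theta_1$. By (\ref{ker2}), this submodule is the sum over $\Pi_2\smallsetminus\Pi_1$. In the same way, part (c) gives the sum over $\Pi_2\smallsetminus\Pi_0$ for the boundary curves.

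It remains to pass to a single connected component.

\begin{lem}\label{component}
Let $R\subset P$ be an $H(\Q)^+$-stable subspace. If $\alpha\in\bP_0$ and $\alpha(1)\in R$, then all values of $\alpha$ lie in $R$.
\end{lem}

\begin{proof}
Let $K$ be a compact open subgroup fixing $\alpha$. By strong approximation, $H(\Q)^+K$ is a normal subgroup of $H(\A_f)$, with finite quotient of exponent at most $2$. Let $\varepsilon$ run over the characters of this quotient. Then $\sum_\varepsilon\varepsilon\alpha$ lies in the submodule of $R$-valued functions in $\bP$. It suffices to show that the modules $\varepsilon\bP_0$ have no constituents in common, since each term of the sum then lies in that submodule. So suppose that $\theta(\pi)\otimes\varepsilon\simeq\theta(\pi')$ with $\varepsilon\ne1$. On $\SO(V)(\A_f)$, the character $\varepsilon$ is the composite of the spinor norm with a quadratic Dirichlet character $\chi$.

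Suppose that $\chi\ne1$, and take a large prime $p$ with $\chi(p)=-1$. The representation $\theta(\pi_p)$ is the spherical constituent attached to unramified characters $\mu_1,\mu_2,\dots$ of the factors of a maximal split torus. By \cite{Ra1}, \cite{Ku2}, the numbers $\mu_i(p)^{\pm1}$ are those of the trivial representation of $\OO(V_1)$, together with two numbers coming from the Satake parameter of $\pi_p$. These two have absolute value $1$, by Deligne's theorem and, for odd $n$, the Shimura correspondence. So the unique number of largest absolute value is $p^{n/2-1}$, and the same holds for $\pi'$. Twisting by $\varepsilon$ changes it to $-p^{n/2-1}$, a contradiction.

If $\chi=1$, then $\varepsilon_p=\det$ for some $p$. Both $\theta(\pi_p)$ and $\theta(\pi_p)\otimes\det$ then occur in the theta correspondence with the symplectic group of rank $1$. But the ranks of their first occurrences add up to $\dim V\ge5$, by the conservation relation \cite{SZ}.
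\end{proof}

The map $\bP_0\to P$, $\alpha\mapsto\alpha(1)$, is surjective by Lemma~\ref{span} and injective by Lemma~\ref{component} with $R=0$. This proves (i). Now let $R$ be the space of classes trivial at all point cusps, or along all boundary curves. Lemma~\ref{component} gives the descriptions of these spaces in (ii) and (iii). The first assertion of (iii) is contained in Proposition~\ref{obstr}(c). Finally, being $\Q$-Cartier is an open condition, and every boundary curve has a point cusp in its closure. So a class trivial at all point cusps is trivial everywhere. \qed

\section{Nonvanishing of the lifts}

\subsection{The isotropic spaces}
We prove Theorem~\ref{occur}(i) by the unfolding that underlies Rallis's tower property \cite{Ra2}. For $\ph\in S(V_j(\A))$, $x\in V_{j-1}(\A)$ and $\eta=(\eta_1,\eta_2)\in\A^2$, let
$$\hat\ph(x,\eta)=\int_\A\ph(x+\eta_1e_j'+te_j)\,\psi(t\eta_2)\,dt.$$
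In this mixed model, $g\in G'_\A$ acts by the Weil representation of $V_{j-1}$ in $x$ and by $\eta\mapsto\eta g$. The unipotent element $n(b)\in\OO(V_j)(\A)$ attached to $b\in V_{j-1}(\A)$ multiplies $\hat\ph(x,(0,1))$ by $\psi((x,b))$.

View $f\in\pi$ as an automorphic form on $G'_\A$, with Fourier coefficients $f_m(g)$, and put
$$I(h)=\int_{\SL_2(\Q)\backslash\SL_2(\A)}\ \sum_{x\in V_j}\omega(g,h)\ph(x)\ \overline{f(g)}\,dg.$$
We apply Poisson summation in $t$. The group $\SL_2(\Q)$ has two orbits on $\Q^2$, namely $0$ and the orbit of $(0,1)$, whose stabilizer is $N(\Q)$. Unfolding the second gives
\begin{equation}\label{unfold}
I(n(b)h)=I_0(h)+\sum_{x\in V_{j-1}}\psi((x,b))\int_{N(\A)\backslash\SL_2(\A)}\widehat{\omega(g,h)\ph}\,(x,(0,1))\ \overline{f_{Q(x)}(g)}\,dg,
\end{equation}
where $I_0$ is the integral of $\bar f$ against a theta series of $V_{j-1}$.

Suppose that $a_f(m)=0$ for all $f\in\pi$ and all $m>0$ represented by $V_{j-1}$. Since $f_m=0$ for $m\le0$, the sum in (\ref{unfold}) vanishes. If $I_0\ne0$, then $\pi$ is a quotient of $S_{j-1}$. Choose $m>0$ at which $\pi$ has a nonzero coefficient. That coefficient gives a nonzero functional on $S_{j-1}$ on which $N(\A_f)$ acts by $\psi(m\,\cdot)$. So $V_{j-1}$ represents $m$ at every finite place. It also does so over $\R$, and hence over $\Q$ by the Hasse--Minkowski theorem. This is a contradiction. Thus $I=0$ and $\pi\notin\Pi_j$.

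Conversely, suppose that $a_f(Q(x))\ne0$ with $x\in V_{j-1}$. We choose $\ph$ so that the $x$-term of (\ref{unfold}) is nonzero at $h=1$. Let $z$ be the sum of $\R(e_j-e_j')$ and a negative $(j-1)$-plane in $V_{j-1}(\R)$ orthogonal to $x$. Let $(\ ,\ )_z$ be its majorant, and take
$$\ph_\infty(y)=(y,e_j+e_j')\,(y,x)\,e^{-\pi(y,y)_z}.$$
The polynomial is an entry of $[y_+^2]$, so the resulting theta series is a component of $\theta_j$. At $g=\operatorname{diag}(v^{1/2},v^{-1/2})$ we find
$$\widehat{\omega(g)\ph_\infty}(x,(0,1))=i\,(x,x)\,v^{\frac14\dim V_{j-1}}\exp\big(-\pi v(x,x)-\pi v^{-1}\big).$$
The archimedean factor of $f_{Q(x)}$ is $v^{\kappa/2}e^{-2\pi vQ(x)}>0$, so the archimedean integral is nonzero.

At almost all $p$, we take the characteristic function of a self-dual lattice, and the $p$-adic integrand is supported on $N(\Q_p)\SL_2(\Z_p)$. At the remaining primes we take
\begin{equation}\label{test}
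\hat\ph_p=\ph'_p\otimes\mathbf 1_{(0,1)K_p},
\end{equation}
where $\ph'_p(x)\ne0$ and $K_p$ is a small compact open subgroup fixing $\ph'_p$ and $f$. The integrand is then supported on $N(\Q_p)K_p$. So the finite integral is a nonzero multiple of $\overline{a_f(Q(x))}$, and $\pi\in\Pi_j$.

\subsection{The definite space}
Let $l=\dim V_0\ge6$, and form $I(h)$ as above for $V_0$. The Rallis inner product formula states that, for factorizable $\ph$ and $f$, the squared $L^2$-norm of $I$ is a nonzero multiple of $\prod_vZ_v$, where
$$Z_v=\int_{\SL_2(\Q_v)}\langle\omega(g)\ph_v,\ph_v\rangle\,\overline{\langle\pi_v(g)f_v,f_v\rangle}\,dg.$$
See \cite{Li} for $l\ge7$. For $l=6$, the same doubling argument applies with the Siegel--Weil formula for anisotropic spaces \cite{KR}. The matrix coefficients of $\omega$ are $O(\|g\|^{-l/2})$, so each $Z_v$ converges absolutely. For unramified data, $\pi_p$ is tempered and $Z_p=1+O(p^{1-l/2})$, so the product converges absolutely. It therefore suffices to make $Z_v$ nonzero at finitely many places.

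At infinity we take a nonzero harmonic quadratic polynomial times the Gaussian. This vector generates the holomorphic discrete series of weight $\kappa$, so $Z_\infty>0$.

At a prime $p$, write $V_0(\Q_p)$ as the sum of a hyperbolic plane and a space $E$. Since $\dim E\ge4$, the space $E$ represents all of $\Q_p^\times$. Take $\ph_p$ of the form (\ref{test}), with $\ph'_p\in S(E)$ supported where $Q\ne0$. The direct image of $|\ph'_p|^2dx$ under $Q$ is $\delta(t)\,dt$, for a Schwartz function $\delta\ge0$. Write $\langle\pi_p(n(b))f_p,f_p\rangle=\int\psi(bt)\,d\nu(t)$, where now $n(b)\in N(\Q_p)$ and $\nu$ is a positive measure. For $\eta=(0,1)k$ with $k\in K_p$, the condition $\eta g\in(0,1)K_p$ says that $kg\in N(\Q_p)K_p$. Hence, up to a positive constant,
$$Z_p=\int_{\Q_p}\langle\omega(n(b))\ph'_p,\ph'_p\rangle\,\overline{\langle\pi_p(n(b))f_p,f_p\rangle}\,db=\int\delta\,d\nu.$$
Since $\pi_p$ is infinite dimensional, $f_p$ is not fixed by $N(\Q_p)$, and the support of $\nu$ contains some $t\ne0$. We can choose $\ph_p'$ with $\delta(t)>0$, and then $Z_p>0$. This completes the proof of Theorem~\ref{occur}. \qed

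\section{Examples}

We now prove Theorem A(iii). Here $V$ contains an isotropic plane, so that $\Pi_2=\Pi$. For a representation $\sigma$ of the local group $G'_p$, let $\sigma_t$ be the largest quotient on which $N(\Q_p)$ acts by $\psi(t\,\cdot)$. We write $\mathbb H$ for the hyperbolic plane.

\begin{lem}\label{exist}
Let $E$ be an anisotropic space over $\Q_p$, with $1\le\dim E\le3$ and $\dim E\equiv n\bmod2$. There is a $\pi\in\Pi$ such that $(\pi_p)_t=0$ for all $t\in Q(E)$. For such a $\pi$, the representation $\pi_p$ is not a quotient of $S(E\oplus\mathbb H)$.
\end{lem}

\begin{proof}
There is a $t_0\ne0$ not represented by $E$. If $\dim E$ is odd, let $E'$ be the line with form $t_0x^2$. If $\dim E=2$, let $E'$ be a rescaling of $E$ that represents $t_0$. In both cases $Q(E)\cap Q(E')=\{0\}$. Let $\sigma$ be an irreducible subquotient of the space of odd functions in $S(E')$. Then $\sigma_t=0$ unless $t$ is a nonzero value of $Q$ on $E'$. In particular, $\sigma$ is supercuspidal.

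Let $F=\otimes F_v$ be a function on $G'_\A$, genuine when $n$ is odd, with $F(1)=1$. We take $F_p$ to be a matrix coefficient of $\sigma$. We take $F_\infty$ to be the matrix coefficient of a lowest weight vector in the holomorphic discrete series of weight $\kappa$, which is integrable because $\kappa>2$. The other factors are supported over compact open subgroups. The Poincar\'e series $\sum_{\gamma\in\SL_2(\Q)}F(\gamma g)$ converges absolutely to an element of $\CS$ that is $\sigma$-isotypic at $p$. Its value at $g=1$ tends to $1$ as the support at an auxiliary prime shrinks. So some $\pi\in\Pi$ has $\pi_p\simeq\sigma$.

For the last assertion, evaluation at $\eta=0$ in the mixed model gives an exact sequence
$$0\to\operatorname{ind}_N^{G'_p}S(E)\to S(E\oplus\mathbb H)\to S(E)\to0,$$
where the induction is compact and has the appropriate character on the kernel of the cover. Under $N(\Q_p)$, each vector of $S(E)$ has compact spectrum inside $Q(E)$, while each vector of $\pi_p$ has compact spectrum outside $Q(E)$. So there is no nonzero $N(\Q_p)$-invariant pairing of $S(E)$ with $\bar\pi_p$. By Frobenius reciprocity, neither end of the sequence has a nonzero map to $\pi_p$.
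\end{proof}

{\bf 1.} Let $n\le5$. The definite space $V_0$ has dimension at most $3$, so it is anisotropic at some prime $p$. Apply Lemma~\ref{exist} with $E=V_0(\Q_p)$. The Fourier coefficients of $\pi$ vanish on $Q(V_0)$, so $\pi\notin\Pi_1$. The representation $\theta(\pi)$ is infinite dimensional, as its unramified parameters show, and every vector in it is fixed by some $\Gamma$. By Theorem~\ref{main}(ii), the rank of $\Pic(X^*_\Gamma)$ is unbounded. The same classes contradict the assertion of Theorem A(ii) for small $\Gamma$.

{\bf 2.} Let $n=6$ or $7$. By Theorem~\ref{main}(iii), we must find a $\pi\notin\Pi_0$. It is enough that some $\pi_p$ is not a quotient of $S(V_0(\Q_p))$.

If $n=7$, the even Clifford algebra of $V_0$ is nonsplit over $\R$, and hence at some prime $p$. There $V_0(\Q_p)=E\oplus\mathbb H$, with $E$ anisotropic of dimension $3$. If $n=6$ and the discriminant of $V_0$ is not a square, we choose $p$ at which it is not a square, and obtain such a decomposition with $\dim E=2$. In both cases Lemma~\ref{exist} applies.

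In the remaining case, $V_0$ is similar to the norm form of a definite quaternion algebra, and is anisotropic at some $p$. Let $\Lambda$ be the lattice of vectors in $V_0(\Q_p)$ with $Q(x)\in\Z_p$. A Schwartz function fixed by $\SL_2(\Z_p)$ is supported in $\Lambda$, and so is its Fourier transform. It is thus invariant under the strictly larger lattice $\Lambda^\vee$, and is zero. Hence any $\pi$ with a nonzero $\SL_2(\Z_p)$-fixed vector lies outside $\Pi_0$. Such a $\pi$ is supplied by the newform of weight $4$ and level $5$, or level $7$ if $p=5$. This completes the proof of Theorem A.

{\bf 3.} For $n=4$, examples can be written down directly. Let $V_0=\Q(i)$ with its norm form. The series $\sum_\alpha\ph(\alpha)\,\alpha^2\,e(3\alpha\bar\alpha\,\tau)$ span a $G'_f$-stable space of cusp forms of weight $3$, which contains $\eta(12\tau)^6$. None of the positive exponents is a sum of two rational squares. So every constituent of this space contributes line bundles on $X^*_\Gamma$ that are independent of $\lambda$, for small $\Gamma$.

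{\bf 4.} For $n=3$, the varieties $X^*_\Gamma$ are Satake compactifications of Siegel threefolds, and we may scale $V$ so that $V_0$ has the form $x^2$. Then $\pi\in\Pi_1$ exactly when $\pi$ has a nonzero $\psi$-Fourier coefficient. By Waldspurger \cite{Wa}, this holds exactly when every $\pi_p$ has a $\psi$-Whittaker model and the central $L$-value of the corresponding form of weight $4$ is nonzero. Thus, when the local conditions are satisfied, the classes in $\theta(\pi)$ are $\Q$-Cartier if and only if that central value vanishes.

\section{Comparison}

The arguments of \cite{BFr}, \cite{Mu} and \cite{HLMY} fix a lattice and ask whether the theta series attached to its boundary curves span the cusp forms of that level. This requires hypotheses on the lattice, which Li and Ye \cite{LY} remove for $n\ge10$ by passing to a family of overlattices. In our argument, the irreducibility of $\theta(\pi)$ allows the obstruction to be tested at any convenient level, with the functions (\ref{test}). Example 2 shows that the boundary curves alone cannot give Picard number one at all levels when $n<8$.

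The cases $n=6$ and $7$, and the formula in lower dimensions, depend on the point cusps. An invariant Weyl function is a consistent system of Weyl vectors, such as Borcherds \cite{Bo} attaches to his products. The decomposition $\Phi=u-W$ into a smooth and a piecewise linear part goes back to \cite[Chapter 3]{Br}, and $T_1$ is closely related to the lift with local coefficients of Funke and Millson \cite{FM}. Looijenga \cite{Lo} showed that the corresponding condition at the point cusps is necessary for an arrangement to be defined by a modular form. Theorem A shows that, for spaces with an isotropic plane, it is sufficient at all levels precisely when $n\ge6$.

\end{document}
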